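\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\BL}[1]{\|#1\|_{\mathrm{BL}}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Uniform upscaling of the Fokker--Planck diffusion]
{Uniform upscaling of the Fokker--Planck diffusion through arrays of
inclusions of arbitrary size and permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
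We consider Fokker--Planck diffusion in a medium which contains, in each
cell of a lattice of step $\eps$, an inclusion of relative size $\eta$
where the diffusion coefficient is multiplied by $\delta$. Amar,
Andreucci, and Cirillo computed the two iterated limits as $\eps$ and
$\delta$ vanish, and asked for the simultaneous one. We prove that a
single equation with memory approximates the density with an error of
order $\eps$, uniformly in $\eta$, in $\delta$, and in time. The order is
optimal. The estimate holds in every dimension $n\ge2$ and requires
neither periodicity nor regularity of the inclusions and of the
coefficient. We deduce that the simultaneous limit has exactly five
regimes, and we find the equations which govern the long time behavior.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the Fokker--Planck diffusion equation
$\partial_tu-\Delta(b_{\eps,\delta}u)=f$ in a bounded domain of $\R^n$
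with reflecting boundary, when the medium contains a fine array of
inclusions that slow the particles down. Three parameters describe the
array: the lattice step $\eps$, the \emph{relative size} $\eta$ of the
inclusions, and the \emph{diffusion magnitude} $\delta$, which multiplies
the coefficient inside them.

For periodic arrays, Amar, Andreucci, and Cirillo \cite{AAC} computed the
limits $\delta\to0$ and $\eps\to0$ one after the other, in both orders.
They found three behaviors: pure diffusion, diffusion with mass
deposition, and absence of diffusion. They showed that the two orders can
give different results, and left open the case in which $\delta$ vanishes
together with $\eps$ \cite[Remark~6.6]{AAC}. Their homogenization
theorems have no rate, and those in which $\delta\to0$ comes first
require $n\ge3$.

Several neighboring problems have been studied. Impermeable inclusions of
critical size produce the capacitary term of Marchenko--Khruslov
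\cite{MK} and Cioranescu--Murat \cite{CM}. Khrabustovskyi and Post
\cite{KP} gave operator estimates for that limit when the capacity per
unit volume is bounded. Inclusions which store mass produce memory, as in
the double porosity model \cite{ADH}. For small inclusions this was found,
in different models, by Rybalko \cite{R} (vibrations with tiny heavy
particles), by Bentalha, Gruais, and Poli\v{s}evski \cite{BGP} (rarefied
suspensions), by D\'{\i}az, G\'omez-Castro, Shaposhnikova, and Zubova
\cite{DGSZ} (dynamic boundary conditions), and by Casado-D\'{\i}az and
Hormigo-Molina \cite{CH} (elastic particles in a fluid). Quantitative
results are available for periodic high contrast media \cite{CKS} and for
heat conduction through clusters of particles under prescribed scalings
\cite{CMS}. Thus the appearance of memory at a critical scaling is not a
new phenomenon. What is new here, to our knowledge, is a sharp estimate
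which covers all sizes, all contrasts, and all times at once. The results
can be grouped as follows.

\emph{Uniform upscaling.} A Dirichlet problem in each cell defines a
memory kernel. If $U$ solves the diffusion equation with this kernel,
then, in the bounded Lipschitz norm,
\[
\sup_{t>0}\BL{u(t)-U(t)}\le
C\eps\big(\|u(0)\|_{L^2}+\|f\|_{L^1(0,\infty;L^2)}\big),
\]
with $C$ independent of $\eps$, $\eta$, and $\delta$
(Theorem~\ref{t:main}). The coefficient is only measurable, and the
inclusions are measurable sets whose shape and position may change from
cell to cell. The order $\eps$ cannot be improved
(Proposition~\ref{p:sharp}).

\emph{Simultaneous limit.} For periodic arrays of small inclusions the
kernel can be replaced by an explicit one, again with an error that is
uniform in $\delta$ and in time (Theorem~\ref{t:small}). It depends on
the parameters only through the capacity $\kappa$ and the storage $m$ of
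the inclusions per unit volume. The limits of $\kappa$ and $m$ select one
of five regimes (Theorem~\ref{t:five}): the three behaviors of
\cite{AAC}, \emph{retarded diffusion}, and \emph{diffusion with memory}.
This answers the question of \cite{AAC}.

\emph{Long times.} Mass deposition and absence of diffusion are
transient. On the time scale $m$ they are replaced, respectively, by a
purely nonlocal equation and by a diffusion equation
(Theorem~\ref{t:long}).

The proof uses two known devices. One is the replacement of a function by
local solutions with the same values on the cell boundaries, as in
multiscale finite elements \cite{HW}. The other is the passage from
resolvent estimates to parabolic ones by a contour integral, as in
\cite{MS}. The key step is Lemma~\ref{l:key}. It bounds the response of a
cell to arbitrary boundary data by its response to a constant, with no
dependence on what the cell contains.

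Section~\ref{s:problem} sets up the problem. Section~\ref{s:cell}
contains the cell estimates and Section~\ref{s:unif} the main theorem.
The simultaneous limit is treated in Section~\ref{s:sim}, optimality in
Section~\ref{s:ex}, and Section~\ref{s:concl} collects the regimes in a
table.

\section{The problem}\label{s:problem}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let
$\Y=(-1/2,1/2)^n$. Fix $d\in(0,1)$ and $K\ge1$. The \emph{cells} are the
cubes $Q=\eps(\xi+\Y)$, $\xi\in\mathbb{Z}^n$, contained in $\Omega$, and
$\Lambda_\eps$ is the complement of their union in $\Omega$. The
\emph{core} of $Q$ is $\eps(\xi+(1-d)\Y)$. We always take
$\eps\le\eps_0(\Omega)\le1$.

We write $\|\cdot\|_E$ for the norm of $L^2(E)$, omitting $E=\Omega$, and
$\av{\cdot}_E$ for the mean on $E$. Unless otherwise stated, the
constants $C$ depend only on $\Omega$, $d$, and $K$, and $p\asymp q$
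means $C^{-1}q\le p\le Cq$. Densities are compared in the norm
\[
\BL{w}=\sup\Big\{\int_\Omega w\phi:\ \phi:\overline\Omega\to[-1,1],\
\operatorname{Lip}\phi\le1\Big\},
\]
which metrizes the weak convergence of mass distributions.

Denoting by $\rho$ the inverse of the diffusion coefficient, the problem
is
\begin{equation}\label{e:fp}
\begin{gathered}
\partial_tu-\Delta v=f,\qquad u=\rho v\qquad\text{in }\Omega\times(0,\infty),\\
\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad u(0)=\uin ,
\end{gathered}
\end{equation}
where $\uin\in L^2(\Omega)$ and $f\in L^1(0,\infty;L^2(\Omega))$. We set
\[
F(t)=\uin+\int_0^tf\,d\tau,\qquad M(t)=\|\uin\|+\int_0^t\|f\|\,d\tau .
\]
Our standing assumption is that $\rho=\rho_0+\sigma$, with measurable
functions such that
\begin{equation}\label{e:ass}
K^{-1}\le\rho_0\le K,\qquad 0\le\sigma\in L^\infty(\Omega),\qquad
\sigma=0\text{ outside the cores}.
\end{equation}
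No constant $C$ will depend on $\sigma$.

The operator $-\rho^{-1}\Delta$ with Neumann conditions is self-adjoint
and nonnegative in $L^2(\Omega,\rho\,dx)$, and its semigroup solves
\eqref{e:fp}. This semigroup is Markovian. Hence, for $f=0$, the
evolution preserves positivity and total mass, and
\begin{equation}\label{e:L1}
\|u(t)\|_{L^1(\Omega)}\le\|\uin\|_{L^1(\Omega)};
\end{equation}
see also \cite[Lemma~2.2]{AAC}.

\begin{definition}\label{d:array}
Let $\eta,\delta\in(0,1]$. An \emph{$(\eta,\delta)$-array} is given by a
measurable $b_\eps$ with $K^{-1}\le b_\eps\le K$ and, for each cell $Q$,
by a measurable subset $B_Q$ of its core with
$\operatorname{diam}B_Q\le K\eta\eps$ and $|B_Q|\ge K^{-1}(\eta\eps)^n$.
We then take
\[
\rho_0=1/b_\eps,\qquad
\sigma=(\delta^{-1}-1)\,b_\eps^{-1}\,\mathbf 1_{\bigcup B_Q}.
\]
The array is \emph{periodic} if $B_Q=\eps(\xi+\eta B)$ for a fixed smooth
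open set $B\subset(1-d)\Y$, and $b_\eps(x)=b(x,x/\eps)$ with $b$
$\Y$-periodic in the second variable.
\end{definition}

The diffusion coefficient $1/\rho$ is thus $\delta b_\eps$ in the
inclusions and $b_\eps$ elsewhere. The periodic case is the model of
\cite{AAC}. To an array we attach the numbers
\begin{equation}\label{e:km}
c_\eta=\begin{cases}\eta^{n-2},&n\ge3,\\(1+|\log\eta|)^{-1},&n=2,\end{cases}
\qquad\kappa=\frac{c_\eta}{\eps^2},\qquad m=\eta^n\Big(\frac1\delta-1\Big).
\end{equation}

\subsection{An auxiliary formulation}\label{s:symb}

All our equations have the same form after a Laplace transform in time.
Let $\Sigma=\{\lambda\in\mathbb{C}\setminus\{0\}:|\arg\lambda|\le3\pi/4\}$.
Throughout, $\lambda\in\Sigma$, $s=|\lambda|$, and $c_0=\cos(3\pi/8)$.
Functions may be complex valued, and all forms are bilinear.

\begin{definition}
A \emph{symbol} is a function $\Psi(x,\lambda)$, measurable in $x$, with
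the following two properties. For each $x$ it is a countable sum, with
nonnegative coefficients, of the functions $\lambda$, $1$, and
$\lambda/(\lambda+\mu)$, $\mu>0$. Moreover,
$0<\sup_x\Psi(x,s)\le C_\Psi\inf_x\Psi(x,s)<\infty$ for all $s>0$ and
some number $C_\Psi$.
\end{definition}

The argument of each summand lies between $0$ and $\arg\lambda$, and
$c_0(s+\mu)\le|\lambda+\mu|\le s+\mu$. Therefore every sum of this kind
satisfies
\begin{equation}\label{e:sector}
\operatorname{Re}\big(e^{-\frac i2\arg\lambda}\Psi(x,\lambda)\big)\ge c_0\Psi(x,s),
\qquad|\Psi(x,\lambda)|\le c_0^{-1}\Psi(x,s).
\end{equation}
In particular $|p+\lambda q|\ge c_0(p+sq)$ for $p,q\ge0$, and the form
$A_\Psi(V,\varphi)=\int_\Omega(\nabla V\cdot\nabla\varphi+\Psi V\varphi)$
obeys
\begin{equation}\label{e:coerc}
|A_\Psi(\varphi,\overline\varphi)|\ge
c_0\int_\Omega\big(|\nabla\varphi|^2+\Psi(x,s)|\varphi|^2\big).
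\end{equation}
For $g\in L^2(\Omega)$, let $R_\Psi(\lambda)g\in H^1(\Omega)$ be the
solution $V$ of $A_\Psi(V,\varphi)=\int_\Omega g\varphi$ for all
$\varphi\in H^1(\Omega)$. The operator $\Psi R_\Psi(\lambda)$ on
$L^2(\Omega)$ is bounded uniformly on $\Sigma$ and is holomorphic in the
interior of $\Sigma$. By the inversion theorem for such functions
\cite[Theorem~2.6.1]{ABHN}, $\lambda^{-1}\Psi R_\Psi(\lambda)$ is the
Laplace transform of the bounded analytic function
\begin{equation}\label{e:S}
S_\Psi(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\,
\Psi R_\Psi(\lambda)\,\frac{d\lambda}\lambda,\qquad t>0.
\end{equation}
Here $\Gamma_t$ is the boundary of
$\{|\lambda|>1/t,\ |\arg\lambda|<2\pi/3\}$, oriented upwards. By scaling,
\begin{equation}\label{e:contour}
\int_{\Gamma_t}|e^{\lambda t}|\,|\lambda|^{-p}\,|d\lambda|=C_p\,t^{p-1}.
\end{equation}
The \emph{density associated with $\Psi$} is
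\begin{equation}\label{e:duh}
U(t)=S_\Psi(t)\uin+\int_0^tS_\Psi(t-\tau)f(\tau)\,d\tau .
\end{equation}
It is characterized by
$\lambda\hat U-\Delta(\lambda\hat U/\Psi)=\uin+\hat f$ with zero flux on
$\partial\Omega$. This is a Fokker--Planck equation with the frequency
dependent coefficient $\lambda/\Psi$. The solution of \eqref{e:fp} is the
density associated with $\lambda\rho$.

Suppose that $\Psi=\lambda\beta(x)+\lambda\hat k(x,\lambda)$, with
$\inf\beta>0$ and $k$ bounded. Define $V(t)$ by \eqref{e:S} and
\eqref{e:duh}, with $R_\Psi$ in place of $\lambda^{-1}\Psi R_\Psi$. Then
$(U,V)$ is the unique Laplace transformable weak solution of
\begin{equation}\label{e:up}
\begin{gathered}
\partial_tU-\Delta V=f,\qquad
U=\beta V+\int_0^tk(x,t-\tau)V(x,\tau)\,d\tau,\\
\partial_\nu V=0\ \text{ on }\partial\Omega,\qquad U(0)=\uin .
\end{gathered}
\end{equation}

\subsection{The upscaled problem}\label{s:up}

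In each cell, let $\theta\in H^1_0(Q)$ solve
$-\Delta\theta=\lambda\sigma(1-\theta)$, and set
$\Phi_Q(\lambda)=\lambda\av{\sigma(1-\theta)}_Q$. Testing with
$\overline\theta$ gives
\begin{equation}\label{e:cellen}
\Phi_Q(\lambda)=\av{|\nabla\theta|^2+\lambda\sigma|1-\theta|^2}_Q ,
\end{equation}
and for real positive arguments
\begin{equation}\label{e:min}
\Phi_Q(s)=\min_{\chi\in H^1_0(Q)}\av{|\nabla\chi|^2+s\sigma|1-\chi|^2}_Q .
\end{equation}
The Dirichlet eigenfunctions of $-\Delta e_j=\mu_j\sigma e_j$ form an
orthonormal basis of $L^2(Q,\sigma\,dx)$. Expanding $\theta$ in this
basis we get
\begin{equation}\label{e:spec}
\Phi_Q(\lambda)=\sum_ja_j\frac\lambda{\lambda+\mu_j}=\lambda\hat k_Q(\lambda),
\qquad k_Q(t)=\sum_ja_je^{-\mu_jt},
\end{equation}
where $a_j=\mu_j|Q|^{-1}(\int_Q\sigma e_j)^2$. Lemma~\ref{l:poinc} below
shows that $\sum_ja_j<\infty$.

On each cell we put $\beta=\av{\rho_0}_Q$, $\Phi=\Phi_Q$, and $k=k_Q$. On
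$\Lambda_\eps$ we put $\beta=\rho_0$ and $\Phi=k=0$. Since
$\Phi_Q(s)\le s\av\sigma_Q$, the function
\[
\Psi_\eps=\lambda\beta+\Phi
\]
is a symbol. The \emph{upscaled problem} is \eqref{e:up} with these
$\beta$ and $k$.

\section{Estimates in a single cell}\label{s:cell}

For $\varphi\in H^1(Q)$ we set
\[
\en\varphi_Q^2=\int_Q\big(|\nabla\varphi|^2+s\rho|\varphi|^2\big),\qquad
[\varphi]_Q^2=\int_Q\big(|\nabla\varphi|^2+(s+\Phi(x,s))|\varphi|^2\big).
\]
The same expressions on $\Omega$ are written without subscript. We fix a
smooth cutoff $\zeta$, equal to $1$ on the core of $Q$ and to $0$ within
distance $d\eps/4$ of $\partial Q$, with $0\le\zeta\le1$ and
$|\nabla\zeta|\le C/\eps$.

\begin{lemma}\label{l:poinc}
We have $\Phi_Q(s)\le C\eps^{-2}$ and $[\varphi]_Q\le C\en\varphi_Q$.
\end{lemma}

\begin{proof}
For the first bound take $\chi=\zeta$ in \eqref{e:min}. For the second,
let $c=\av\varphi_Q$. If $c\ne0$, the choice $\chi=\zeta(1-\varphi/c)$
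and Poincar\'e's inequality give
\[
|c|^2|Q|\,\Phi_Q(s)\le\|\nabla(\zeta(c-\varphi))\|_Q^2
+s\int_Q\sigma|\varphi|^2\le C\en\varphi_Q^2 .
\]
By the first bound, $\Phi_Q(s)\|\varphi-c\|_Q^2\le C\|\nabla\varphi\|_Q^2$.
Finally, $s\le Ks\rho$.
\end{proof}

Let $H\varphi$ and $E\varphi$ be the functions in $\varphi+H^1_0(Q)$
which solve
\[
\Delta H\varphi=0,\qquad-\Delta E\varphi+\lambda\sigma E\varphi=0
\qquad\text{in }Q.
\]
We shall repeatedly use
\begin{equation}\label{e:H}
\|\nabla H\varphi\|_Q^2+\|\nabla(\varphi-H\varphi)\|_Q^2=\|\nabla\varphi\|_Q^2,
\qquad\|\varphi-H\varphi\|_Q\le C\eps\|\nabla\varphi\|_Q .
\end{equation}
The response of the cell is the form
$T_Q(\varphi,\psi)=\lambda\int_Q\sigma\,E\varphi\,H\psi$. The next lemma
shows that it acts as the constant potential $\Phi_Q(\lambda)$.

\begin{lemma}\label{l:key}
For all $\varphi,\psi\in H^1(Q)$,
\begin{gather}
\|\nabla(E\varphi-\varphi)\|_Q\le C[\varphi]_Q,\label{e:key1}\\
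\Big|T_Q(\varphi,\psi)-\Phi_Q(\lambda)\int_Q\varphi\psi\Big|
\le C\eps\,\Phi_Q(s)^{1/2}[\varphi]_Q[\psi]_Q .\label{e:key2}
\end{gather}
\end{lemma}

\begin{proof}
For harmonic $h\in H^1(Q)$ and $\chi\in H^1_0(Q)$, let
\[
J_h(\chi)=\int_Q\big(|\nabla\chi|^2+s\sigma|h+\chi|^2\big).
\]
We claim that
\begin{equation}\label{e:J}
\inf_\chi J_h(\chi)\le C\,\Phi_Q(s)\|h\|_Q^2 .
\end{equation}
Let $\theta_s$ be the minimizer in \eqref{e:min} and take
$\chi=-\theta_s\zeta h$. Interior estimates for harmonic functions give
\[
\|\zeta h\|_{L^\infty}+\eps\|\nabla(\zeta h)\|_{L^\infty}
\le C|Q|^{-1/2}\|h\|_Q .
\]
On the core $h+\chi=(1-\theta_s)\zeta h$. Hence
\[
J_h(\chi)\le C\|h\|_Q^2\,
\av{|\nabla\theta_s|^2+\eps^{-2}\theta_s^2+s\sigma(1-\theta_s)^2}_Q ,
\]
and \eqref{e:J} follows from Poincar\'e's inequality in $H^1_0(Q)$.

Now let $h=H\varphi$ and $\chi=E\varphi-h$. For every harmonic
$h'\in H^1(Q)$ and every $\chi'\in H^1_0(Q)$, the equation for $E\varphi$
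gives
\begin{equation}\label{e:id}
\lambda\int_Q\sigma(h+\chi)h'
=\int_Q\big(\nabla\chi\cdot\nabla\chi'+\lambda\sigma(h+\chi)(h'+\chi')\big).
\end{equation}
The left-hand side does not depend on $\chi'$. By Cauchy--Schwarz and
\eqref{e:J}, its modulus is therefore at most
$CJ_h(\chi)^{1/2}\Phi_Q(s)^{1/2}\|h'\|_Q$. For
$(h',\chi')=(\overline h,\overline\chi)$, the right-hand side has modulus
at least $c_0J_h(\chi)$. It follows that
\begin{equation}\label{e:Jb}
J_h(\chi)\le C\Phi_Q(s)\|H\varphi\|_Q^2,\qquad
|T_Q(\varphi,\psi)|\le C\Phi_Q(s)\|H\varphi\|_Q\|H\psi\|_Q .
\end{equation}
Put $N(\varphi)=\|\varphi\|_Q+\eps\|\nabla\varphi\|_Q$. By \eqref{e:H}
and Lemma~\ref{l:poinc},
\[
\|H\varphi\|_Q\le CN(\varphi),\qquad
\Phi_Q(s)^{1/2}N(\varphi)\le C[\varphi]_Q .
\]
Thus the first bound in \eqref{e:Jb} and \eqref{e:H} give \eqref{e:key1}.

Let $r(\varphi,\psi)$ be the difference estimated in \eqref{e:key2}. By
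\eqref{e:Jb} and \eqref{e:sector},
$|r(\varphi,\psi)|\le C\Phi_Q(s)N(\varphi)N(\psi)$. Since $E1=1-\theta$
and $H1=1$, we also have $r(1,1)=0$. Consequently
\[
r(\varphi,\psi)=r(\varphi-\av\varphi_Q,\psi)+r(\av\varphi_Q,\psi-\av\psi_Q).
\]
As $N(\varphi-\av\varphi_Q)\le C\eps\|\nabla\varphi\|_Q$, we obtain
\[
|r(\varphi,\psi)|\le C\eps\,\Phi_Q(s)
\big(\|\nabla\varphi\|_QN(\psi)+\|\varphi\|_Q\|\nabla\psi\|_Q\big),
\]
which implies \eqref{e:key2}.
\end{proof}

\begin{lemma}\label{l:size}
For an $(\eta,\delta)$-array and every cell $Q$,
\begin{equation}\label{e:size}
\Phi_Q(s)\asymp\min(\kappa,ms),\qquad
0\le s\av\sigma_Q-\Phi_Q(s)\le Cms\Big(\frac{ms}\kappa\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m>0$. Note that $\av{\sigma w}_Q\asymp m\av w_{B_Q}$ for
$w\ge0$. Taking $\chi=0$ in \eqref{e:min} gives
$\Phi_Q(s)\le s\av\sigma_Q\le Cms$. If $K\eta\le d/4$, take as $\chi$ the
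capacitary potential of two concentric balls of radii $K\eta\eps$ and
$d\eps/2$, centered at a point of $B_Q$. This gives
$\Phi_Q(s)\le C\kappa$. If $K\eta>d/4$, the same bound follows from
Lemma~\ref{l:poinc}.

Next, every $\chi\in H^1_0(Q)$ satisfies
\begin{equation}\label{e:sob}
\av{|\chi|^2}_{B_Q}\le C\kappa^{-1}\av{|\nabla\chi|^2}_Q .
\end{equation}
For $n\ge3$ this follows from the inequalities of H\"older and Sobolev.
For $n=2$ use H\"older's inequality and Trudinger's bound
$\|\chi\|_{L^p(Q)}\le C\sqrt p\,|Q|^{1/p}\|\nabla\chi\|_Q$ with
$p=2/c_\eta$. For the minimizer $\theta_s$ we then have
\[
1\le2\av{\theta_s^2}_{B_Q}+2\av{(1-\theta_s)^2}_{B_Q}
\le C\Big(\frac1\kappa+\frac1{ms}\Big)\Phi_Q(s),
\]
which is the lower bound. Finally, by \eqref{e:sob},
\[
s\av\sigma_Q-\Phi_Q(s)=s\av{\sigma\theta_s}_Q
\le Cms\,(\Phi_Q(s)/\kappa)^{1/2}.\qedhere
\]
\end{proof}

\section{Uniform upscaling}\label{s:unif}

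We set
\[
\omega^+(s)=s+\max_Q\Phi_Q(s),\qquad\omega^-(s)=s+\min_Q\Phi_Q(s),
\]
and measure the disorder of the medium by the nondecreasing function
\[
\D(t)=\sup_{s\ge1/t}\big(\omega^+(s)/\omega^-(s)\big)^{1/2}.
\]
For an $(\eta,\delta)$-array, Lemma~\ref{l:size} gives
\begin{equation}\label{e:omega}
\omega^\pm(s)\asymp\omega(s):=s+\min(\kappa,ms),\qquad\text{hence }\D\le C.
\end{equation}

\begin{lemma}\label{l:strip}
For $\varphi\in H^1(\Omega)$,
\begin{equation}\label{e:strip}
\omega^-(s)\|\varphi\|^2\le C[\varphi]^2,\qquad
\|\varphi\|_{\Lambda_\eps}^2\le C\eps\|\varphi\|\,\|\varphi\|_{H^1(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates $(y,z)\in\partial\Omega\times(0,z_0)$, and let
$r=\sqrt n\,\eps<z_0/2$. Up to a null set, $\Lambda_\eps$ lies in
$\{z<r\}$. For $0<z<r$ we have
\begin{align*}
|\varphi(y,z)|^2&\le2|\varphi(y,z+r)|^2+2r\int_0^{2r}|\partial_z\varphi|^2,\\
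|\varphi(y,z)|^2&\le\int_0^{z_0}\big(z_0^{-1}|\varphi|^2
+2|\varphi||\partial_z\varphi|\big).
\end{align*}
Integrate over $\partial\Omega\times(0,r)$. The second line gives the
second claim. The first line gives
$\|\varphi\|^2\le C\sum_Q\|\varphi\|_Q^2+C\eps^2\|\nabla\varphi\|^2$.
Multiplying by $\min_Q\Phi_Q(s)\le C\eps^{-2}$ we get the first claim.
\end{proof}

For $\varphi\in H^1(\Omega)$ we define $H\varphi$ and $E\varphi$ cell by
cell, and set them equal to $\varphi$ on $\Lambda_\eps$. Both belong to
$H^1(\Omega)$.

\begin{proposition}\label{p:res}
Let $g\in L^2(\Omega)$, $v=R_{\lambda\rho}(\lambda)g$,
$V=R_{\Psi_\eps}(\lambda)g$, and $\D_s=(\omega^+(s)/\omega^-(s))^{1/2}$.
Then
\begin{gather}
\omega^-\|V\|+(\omega^-)^{1/2}[V]\le C\|g\|,\qquad
\|\Psi_\eps V\|\le C\D_s\|g\|,\label{e:V}\\
\en{v-EV}+s^{1/2}\|v-V\|\le C\eps\,\D_s\|g\|,\label{e:err}\\
\Big|\int_\Omega(\lambda\rho v-\Psi_\eps V)H\phi\Big|
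\le C\eps\,\D_s\|g\|\,\|\nabla\phi\|\qquad\text{for }\phi\in H^1(\Omega).
\label{e:mass}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{e:coerc}, $[V]^2\le C\|g\|\,\|V\|$. Together with
\eqref{e:strip} this gives the first bound in \eqref{e:V}. The second
follows because $\|\Psi_\eps V\|\le C(\omega^+)^{1/2}[V]$.

Let $\varphi\in H^1(\Omega)$. Then
\[
A_{\lambda\rho}(v-EV,\varphi)
=A_{\Psi_\eps}(V,\varphi)-A_{\lambda\rho}(EV,\varphi),
\]
and $\Lambda_\eps$ contributes nothing to the right-hand side. In a cell,
both $\varphi-H\varphi$ and $EV-V$ belong to $H^1_0(Q)$. Therefore
\begin{align*}
\int_Q\big(\nabla EV\cdot\nabla\varphi+\lambda\sigma\,EV\,\varphi\big)
&=\int_Q\big(\nabla EV\cdot\nabla H\varphi+\lambda\sigma\,EV\,H\varphi\big)\\
&=\int_Q\nabla V\cdot\nabla H\varphi+T_Q(V,\varphi).
\end{align*}
So the contribution of $Q$ is $I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int_Q\nabla V\cdot\nabla(\varphi-H\varphi),&
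I_2&=\Phi_Q(\lambda)\int_QV\varphi-T_Q(V,\varphi),\\
I_3&=\lambda\int_Q(\beta-\rho_0)V\varphi,&
I_4&=\lambda\int_Q\rho_0(V-EV)\varphi .
\end{align*}
The equation for $V$, tested with $\varphi-H\varphi\in H^1_0(Q)$, and
\eqref{e:H} give
\[
|I_1|=\Big|\int_Q(g-\Psi_\eps V)(\varphi-H\varphi)\Big|
\le C\eps\|g-\Psi_\eps V\|_Q\|\nabla\varphi\|_Q .
\]
The term $I_2$ is bounded by \eqref{e:key2}. Since $\beta-\rho_0$ has
zero mean, we may subtract $\av V_Q\av\varphi_Q$ from $V\varphi$ in
$I_3$, and get
\[
|I_3|\le C\eps s\big(\|\nabla V\|_Q\|\varphi\|_Q+\|V\|_Q\|\nabla\varphi\|_Q\big)
\le C\eps s^{1/2}[V]_Q[\varphi]_Q .
\]
By \eqref{e:key1} and Poincar\'e's inequality,
\begin{equation}\label{e:EV}
\|V-EV\|_Q\le C\eps[V]_Q ,
\end{equation}
so that $|I_4|\le C\eps s^{1/2}[V]_Q[\varphi]_Q$ as well. We sum over the
cells and use Lemma~\ref{l:poinc} and \eqref{e:V}:
\begin{align*}
|A_{\lambda\rho}(v-EV,\varphi)|
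&\le C\eps\big(\|g\|+\|\Psi_\eps V\|+(\omega^+)^{1/2}[V]\big)\en\varphi\\
&\le C\eps\,\D_s\|g\|\,\en\varphi .
\end{align*}
Choosing $\varphi=\overline{v-EV}$ bounds the first term in
\eqref{e:err}. The bound on the second term then follows from
\eqref{e:EV} and $s^{1/2}[V]\le C\|g\|$.

Finally, subtract the equations for $v$ and $V$. Since $H\phi$ is
harmonic in each cell,
\[
\int_\Omega(\lambda\rho v-\Psi_\eps V)H\phi
=\int_\Omega\nabla(V-v)\cdot\nabla H\phi
=\int_\Omega\nabla(EV-v)\cdot\nabla H\phi .
\]
Now \eqref{e:mass} follows from \eqref{e:err} and \eqref{e:H}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Assume \eqref{e:ass}. Let $(u,v)$ solve \eqref{e:fp}, and let $(U,V)$
solve the upscaled problem of Section~\ref{s:up}. Then, for every $t>0$,
\begin{equation}\label{e:main}
\BL{u(t)-U(t)}\le C\eps\,\D(t)M(t),\qquad\|U(t)\|\le C\D(t)M(t),
\end{equation}
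and, if $f=0$,
\begin{equation}\label{e:mainv}
\|v(t)-V(t)\|\le C\eps\,\D(t)\,t^{-1/2}\|\uin\| .
\end{equation}
In particular, for every $(\eta,\delta)$-array,
\[
\sup_{t>0}\BL{u(t)-U(t)}\le C\eps\,M(\infty),
\]
where $C$ depends only on $\Omega$, $d$, and $K$.
\end{theorem}

\begin{proof}
By \eqref{e:duh} and the monotonicity of $\D$, it suffices to treat
$f=0$. On $\Gamma_t$ we have $\D_s\le\D(t)$. We insert
Proposition~\ref{p:res}, with $g=\uin$, in the contour integrals and use
\eqref{e:contour}. This yields \eqref{e:mainv}, the bound on $\|U(t)\|$,
and
\[
\Big|\int_\Omega(u(t)-U(t))H\phi\Big|\le C\eps\,\D(t)\|\uin\|\,\|\nabla\phi\| .
\]
If $\operatorname{Lip}\phi\le1$, then $\|\nabla\phi\|\le C$, and the
maximum principle gives $|\phi-H\phi|\le\sqrt n\,\eps$. Hence, by
\eqref{e:L1},
\begin{align*}
\Big|\int_\Omega(u(t)-U(t))(\phi-H\phi)\Big|
&\le C\eps\big(\|u(t)\|_{L^1}+\|U(t)\|_{L^1}\big)\\
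&\le C\eps\,\D(t)\|\uin\| .
\end{align*}
Adding the last two estimates proves \eqref{e:main}. The final claim
follows from \eqref{e:omega}.
\end{proof}

\begin{remark}
Since $\Phi_Q(s)/s$ is nonincreasing, $\D(t)^2\le1+t\max_Q\Phi_Q(1/t)$.
Suppose only that, in each cell, $\sigma$ is supported in a set of
diameter at most $K\eta\eps$. The proof of Lemma~\ref{l:size} still gives
$\Phi_Q\le C\kappa$, so that $\D(t)^2\le1+C\kappa t$. For bounded
$\kappa$ the error is then $O(\eps)$ on bounded time intervals, even if
some cells are empty and each inclusion has its own $\delta$.
\end{remark}

\section{The simultaneous limit}\label{s:sim}

In this section the array is periodic, $b$ is continuous on
$\overline\Omega\times\R^n$, and the constants may also depend on $B$. We
set $\beta_0(x)=\int_\Y b(x,y)^{-1}dy$ and
\[
\varpi=\sup\big\{|b(x,y)-b(x',y)|+|b(x,\eta y)-b(x,0)|:\
|x-x'|\le\sqrt n\,\eps,\ y\in\Y\big\}.
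\]

\subsection{The upscaled equation in the case of small inclusions}

For $n\ge3$ and $z\in\Sigma$, let $\theta\in\dot H^1(\R^n)$ solve
$-\Delta\theta=z\mathbf 1_B(1-\theta)$. We define
\begin{equation}\label{e:G}
G(z)=z\int_B(1-\theta)\quad(n\ge3),\qquad
G(z)=\Big(\frac1{2\pi}+\frac1{z|B|}\Big)^{-1}\quad(n=2).
\end{equation}
For $n\ge3$ the analogues of \eqref{e:cellen}--\eqref{e:spec} hold, with
the eigenfunctions of the Newtonian potential on $B$. Thus in every
dimension
\[
G(z)=\sum_j\gamma_j\frac z{z+\nu_j},\qquad\gamma_j\ge0,\quad\nu_j>0,\qquad
G(|z|)\asymp\min(1,|z|).
\]
The limit $\Theta=G(+\infty)$ equals $2\pi$ if $n=2$. If $n\ge3$ it is
the capacity of $B$, by the analogue of \eqref{e:min}.

\begin{lemma}\label{l:G}
For every cell $Q$, every $x\in Q$, and every $\lambda\in\Sigma$,
\[
\Big|\Phi_Q(\lambda)-\kappa\,G\Big(\frac{\lambda m}{\kappa\,b(x,0)}\Big)\Big|
\le C\big(\varpi+c_\eta^{1/2}\big)\min(\kappa,ms).
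\]
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $\sigma'$, $\theta'$, $\Phi'_Q$ be obtained by
replacing $b_\eps$ with the constant $b(x,0)$. Testing the equation for
$\theta$ with $\theta'$, and conversely, we get
\[
\Phi_Q(\lambda)-\Phi_Q'(\lambda)
=\lambda\av{(\sigma-\sigma')(1-\theta)(1-\theta')}_Q .
\]
Here $|\sigma-\sigma'|\le C\varpi\sqrt{\sigma\sigma'}$. By
\eqref{e:cellen}, \eqref{e:sector}, and \eqref{e:size}, the right-hand
side is at most $C\varpi\min(\kappa,ms)$ in modulus.

Put $z=\lambda m/(\kappa b(x,0))$. Rescaling by $\eps\eta$ gives
$\Phi'_Q(\lambda)=\kappa G_\eta(z)$, where
\[
G_\eta(z)=z\int_B(1-\theta_\eta),\qquad
-\Delta\theta_\eta=c_\eta\eta^{2-n}z\mathbf 1_B(1-\theta_\eta),\quad
\theta_\eta\in H^1_0(\eta^{-1}\Y).
\]
It remains to show that
$|G_\eta(z)-G(z)|\le Cc_\eta^{1/2}\min(1,|z|)$. Both terms are bounded by
$C\min(1,|z|)$, so we may assume that $\eta$ is small.

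\emph{The case $n\ge3$.} Let $\theta$ now be the function in
\eqref{e:G}, and let
$q(\chi,\chi')=\int_{\R^n}\nabla\chi\cdot\nabla\chi'+z\int_B\chi\chi'$.
Then $\theta_\eta$ is the Galerkin approximation of $\theta$ in
$H^1_0(\eta^{-1}\Y)$ for the form $q$, and so
\[
G_\eta(z)-G(z)=q(\theta,\theta-\theta_\eta)
=q(\theta-\theta_\eta,\theta-\theta_\eta).
\]
Let $\zeta_\eta(y)=\zeta(\eta y)$, where $\zeta$ is the cutoff of the unit
cell; it equals $1$ on $B$. By C\'ea's lemma, the last expression is at
most $C\|\nabla((1-\zeta_\eta)\theta)\|_{\R^n}^2$ in modulus. The
function $\theta$ is harmonic outside $\overline B$ and vanishes at
infinity. Sobolev's inequality, interior estimates, and the maximum
principle give
\[
|\theta(y)|+|y|\,|\nabla\theta(y)|\le C\|\nabla\theta\|_{\R^n}|y|^{2-n},
\qquad|y|\ge\sqrt n .
\]
Hence
$|G_\eta-G|\le C\eta^{n-2}\|\nabla\theta\|_{\R^n}^2\le Cc_\eta\min(1,|z|)$.

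\emph{The case $n=2$.} Let $L=\log(1/(2\eta))$, so that
$c_\eta L=1+O(c_\eta)$. We test the equation for $\theta_\eta$ with
$\min\{1,(1-L^{-1}\log|y|)_+\}$, which equals $1$ on $B$, and obtain
\[
c_\eta G_\eta(z)=\frac{2\pi}L\big(\av{\theta_\eta}_{|y|=1}
-\av{\theta_\eta}_{|y|=1/(2\eta)}\big).
\]
By \eqref{e:cellen},
$\int|\nabla\theta_\eta|^2\le Cc_\eta|G_\eta(z)|\le Cc_\eta$. The
Dirichlet integral is scale invariant in the plane. So the trace and
Poincar\'e inequalities show that the second mean is $O(c_\eta^{1/2})$,
and that the first one equals
\[
\av{\theta_\eta}_B+O(c_\eta^{1/2})=1-\frac{G_\eta(z)}{z|B|}+O(c_\eta^{1/2}).
\]
Therefore $G_\eta(z)/G(z)=1+O(c_\eta^{1/2})$, which gives the claim.
\end{proof}

\begin{theorem}\label{t:small}
Let $u_*$ be the density associated with
\[
\Psi_*(x,\lambda)=\lambda\beta_0(x)
+\kappa\,G\Big(\frac{\lambda m}{\kappa\,b(x,0)}\Big),
\]
that is, the solution of \eqref{e:up} with $\beta=\beta_0$ and
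\begin{equation}\label{e:kstar}
k(x,t)=\kappa\sum_j\gamma_j\exp\big(-\nu_j\kappa\,b(x,0)\,t/m\big)
\end{equation}
($k=0$ if $m=0$). Then, for all $\eta,\delta\in(0,1]$ and $t>0$,
\[
\BL{u(t)-u_*(t)}\le C\big(\eps+c_\eta^{1/2}+\varpi\big)M(t).
\]
\end{theorem}

\begin{proof}
Note that $\Psi_*(x,s)\asymp\omega=\omega(s)$. By Lemma~\ref{l:G},
$|\Psi_\eps-\Psi_*|\le C(\varpi+c_\eta^{1/2})\omega$ on the cells, while
$|\Psi_\eps-\Psi_*|\le C\omega$ on $\Lambda_\eps$.

Let $V=R_{\Psi_\eps}g$ and $V_*=R_{\Psi_*}g$. For $\phi$ as in the
definition of $\BL\cdot$, let $P=\phi-R_{\Psi_*}(\Psi_*\phi)$. Then
$\|P\|\le C$, and
$A_{\Psi_*}(P,\varphi)=\int_\Omega\nabla\phi\cdot\nabla\varphi$ for all
$\varphi\in H^1(\Omega)$. By \eqref{e:coerc} and \eqref{e:V},
\begin{gather*}
\|P\|_{H^1}+(1+\omega)^{1/2}\|P\|\le C,\\
\|V\|+(1+\omega)^{-1/2}\|V\|_{H^1}\le C\omega^{-1}\|g\| .
\end{gather*}
Hence $\omega\|V\|\,\|P\|\le C\|g\|$ and, by \eqref{e:strip},
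$\omega\|V\|_{\Lambda_\eps}\|P\|_{\Lambda_\eps}\le C\eps\|g\|$. Now
\begin{align*}
\int_\Omega(\Psi_\eps V-\Psi_*V_*)\phi
&=\int_\Omega\nabla(V_*-V)\cdot\nabla\phi\\
&=A_{\Psi_*}(P,V_*-V)=\int_\Omega(\Psi_\eps-\Psi_*)VP .
\end{align*}
The last integral is thus at most $C(\eps+c_\eta^{1/2}+\varpi)\|g\|$ in
modulus, uniformly in $\lambda$. We conclude by
\eqref{e:S}--\eqref{e:duh} and Theorem~\ref{t:main}.
\end{proof}

Recall that $c_\eta^{1/2}=\eps\sqrt\kappa$. If $\kappa$ is bounded and
$b$ is Lipschitz continuous, the error is therefore $O(\eps+\eta)$. It is
$O(\eps)$ if, in addition, $n\le4$ or $b$ does not depend on $y$.

\subsection{The limit equations}

We now let $\eta$ and $\delta$ be arbitrary functions of $\eps$. We
abbreviate $S_\eps=S_{\Psi_\eps}$.

\begin{lemma}\label{l:cont}
Let $T_\eps>0$ and let $\Psi_0$ be a symbol. Assume that
$\Psi_\eps(\cdot,s/T_\eps)\to\Psi_0(\cdot,s)$ weakly$^*$ in
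$L^\infty(\Omega)$ for every $s>0$. Then
$S_\eps(T_\eps t)g\to S_{\Psi_0}(t)g$ weakly in $L^2(\Omega)$, for all
$g\in L^2(\Omega)$ and $t>0$.
\end{lemma}

\begin{proof}
Let $V_\eps(\lambda)=R_{\Psi_\eps}(\lambda/T_\eps)g$ and
$W_\eps(\lambda)=\Psi_\eps(\cdot,\lambda/T_\eps)V_\eps(\lambda)$. Fix
$s>0$. Since $\Psi_\eps(\cdot,s/T_\eps)\le C\omega(s/T_\eps)$, the
assumption keeps $\omega(s/T_\eps)$ away from zero. By \eqref{e:V},
$V_\eps(s)$ is bounded in $H^1(\Omega)$, hence compact in $L^2(\Omega)$.
Passing to the limit in its equation we find
$V_\eps(s)\to R_{\Psi_0}(s)g$, and
$W_\eps(s)\to\Psi_0R_{\Psi_0}(s)g$ weakly in $L^2(\Omega)$.

By \eqref{e:V} and \eqref{e:omega}, $\|W_\eps(\lambda)\|\le C\|g\|$ on
$\Sigma$. Vitali's theorem extends the weak convergence to the interior
of $\Sigma$. A change of variable in \eqref{e:S} gives
\[
S_\eps(T_\eps t)g=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}
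W_\eps(\lambda)\frac{d\lambda}\lambda,
\]
and dominated convergence concludes the proof.
\end{proof}

Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{e:lim}
\eta\to\eta_0\in[0,1],\qquad\kappa\to\kappa_0\in[0,\infty],\qquad
m\to m_0\in[0,\infty].
\end{equation}
The following list is therefore exhaustive.

\begin{theorem}\label{t:five}
Assume \eqref{e:lim}. Then $\BL{u(t)-u_0(t)}\to0$ for every $t>0$, where
$u_0$ is as follows.
\begin{itemize}
\item[(PD)] \emph{Pure diffusion.} If $\kappa_0=0$ or $m_0=0$, then $u_0$
solves \eqref{e:up} with $\beta=\beta_0$ and $k=0$.
\item[(RD)] \emph{Retarded diffusion.} If $\kappa_0=\infty$ and
$0<m_0<\infty$, then $u_0$ solves \eqref{e:up} with
$\beta=\beta_0+m_0\int_Bb(x,\eta_0y)^{-1}dy$ and $k=0$.
\item[(DM)] \emph{Diffusion with memory.} If $0<\kappa_0<\infty$ and
$0<m_0<\infty$, then $u_0$ solves \eqref{e:up} with $\beta=\beta_0$ and
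the kernel \eqref{e:kstar} evaluated at $(\kappa_0,m_0)$.
\item[(DMD)] \emph{Diffusion with mass deposition.} If
$0<\kappa_0<\infty$ and $m_0=\infty$, then $u_0$ solves \eqref{e:up} with
$\beta=\beta_0$ and $k\equiv\kappa_0\Theta$.
\item[(AD)] \emph{Absence of diffusion.} If $\kappa_0=m_0=\infty$, then
$u_0=F$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} we may replace $u$ with $U$.

In the first four cases $\Psi_\eps(\cdot,s)$ is bounded and
$|\Lambda_\eps|\to0$. The cell means of $1/b_\eps$ converge uniformly to
$\beta_0$. Moreover $\Phi_Q(s)$ has the following limit, uniformly on the
cells. In case (PD) it tends to $0$, by \eqref{e:size}. In case (RD) it
tends to $sm_0\int_Bb(x,\eta_0y)^{-1}dy$, by the second estimate in
\eqref{e:size}. In cases (DM) and (DMD), $c_\eta=\kappa\eps^2\to0$, and
so $\eta\to0$ and $\varpi\to0$. Lemma~\ref{l:G} then gives the limits
$\kappa_0G(sm_0/(\kappa_0b(x,0)))$ and $\kappa_0\Theta$, respectively.

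Lemma~\ref{l:cont} with $T_\eps=1$, and dominated convergence in
\eqref{e:duh}, give $U(t)\to u_0(t)$ weakly in $L^2(\Omega)$. This
implies convergence in $\BL\cdot$, because the test functions in that
norm form a compact subset of $L^2(\Omega)$.

In case (AD), for $V=R_{\Psi_\eps}g$ and $\operatorname{Lip}\phi\le1$,
estimate \eqref{e:V} gives
\[
\Big|\int_\Omega(\Psi_\eps V-g)\phi\Big|
=\Big|\int_\Omega\nabla V\cdot\nabla\phi\Big|\le C\omega(s)^{-1/2}\|g\| .
\]
Since $\omega$ is increasing and
$\int_{\Gamma_t}e^{\lambda t}\lambda^{-1}d\lambda=2\pi i$, we obtain
\[
\BL{U(t)-F(t)}\le C\omega(1/t)^{-1/2}M(t)\to0.\qedhere
\]
\end{proof}

\begin{remark}
Cases (PD), (DMD), and (AD) do not need the continuity of $b$. It is
enough that $1/b_\eps\to\beta_0$ weakly$^*$. Indeed, Lemma~\ref{l:size}
holds for measurable $b_\eps$. In case (DMD), by \eqref{e:min},
$\Phi_Q(s)$ lies between its values for $b_\eps\equiv K$ and
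$b_\eps\equiv K^{-1}$, and both tend to $\kappa_0\Theta$.
\end{remark}

\subsection{The limit equations for long times}

Theorem~\ref{t:main} is uniform in time, so it can also be used at times
which diverge as $\eps\to0$.

\begin{theorem}\label{t:long}
Let $f=0$, and assume \eqref{e:lim} with $m_0=\infty$ and $\kappa_0>0$.
Then $\BL{u(mt)-S_{\Psi_0}(t)\uin}\to0$ for every $t>0$, where
\[
\Psi_0(x,\lambda)=\begin{cases}
\displaystyle\lambda\int_Bb(x,\eta_0y)^{-1}dy,&\kappa_0=\infty,\\[2ex]
\displaystyle\kappa_0\,G\Big(\frac\lambda{\kappa_0b(x,0)}\Big),&\kappa_0<\infty.
\end{cases}
\]
\end{theorem}

\begin{proof}
We have $s\beta/m\to0$ uniformly. The function $\Phi(\cdot,s/m)$ is
bounded and, uniformly on the cells, converges to $\Psi_0(\cdot,s)$. This
follows from \eqref{e:size} if $\kappa_0=\infty$, and from
Lemma~\ref{l:G} if $\kappa_0<\infty$. Now apply Lemma~\ref{l:cont} with
$T_\eps=m$, and Theorem~\ref{t:main} at time $mt$.
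\end{proof}

For $\kappa_0=\infty$ the limit is an ordinary Fokker--Planck equation,
whose coefficient is determined by the inclusions alone. For
$\kappa_0<\infty$ and $n=2$ it is the Laplace transformed form of the
pseudoparabolic equation
\[
\partial_tu_0-\Delta\Big(\frac{b(x,0)}{|B|}\,u_0
+\frac1{2\pi\kappa_0}\,\partial_tu_0\Big)=0 .
\]

\section{An explicit kernel and a lower bound}\label{s:ex}

Let $n=3$ and let $B$ be a ball of radius $a$. In terms of the distance
$r$ from its center, $1-\theta$ is a multiple of $\sinh(r\sqrt z)/r$ in
$B$ and has the form $1-c/r$ outside. Matching the two expressions gives
\[
G(z)=4\pi\Big(a-\frac{\tanh(a\sqrt z)}{\sqrt z}\Big).
\]
The partial fraction expansion of $\tanh$ shows that \eqref{e:kstar}
holds with
\[
\gamma_j=\frac{8\pi a}{p_j^2},\qquad\nu_j=\frac{p_j^2}{a^2},\qquad
p_j=\Big(j+\frac12\Big)\pi,\quad j\ge0 .
\]
Thus regime (DM), which here corresponds to $\eta$ of order $\eps^2$ and
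$\delta$ of order $\eps^6$, has infinitely many relaxation times. In the
plane it has only one, whatever the shape of $B$.

We finally show that the order $\eps$ is optimal. The obstruction applies
to every approximation which, like $U$ and $u_*$, stays bounded in
$L^2(\Omega)$.

\begin{proposition}\label{p:sharp}
Consider an $(\eta,\delta)$-array, with $\uin\equiv1$ and $f=0$. There is
a constant $C_1=C_1(\Omega,d,K)$ with the following property. For every
$R>0$ there are $\eta_1,c>0$, depending only on $R$, $\Omega$, $d$, $K$,
such that
\[
\BL{u(t)-W}\ge c\,\eps
\]
whenever $\eta\le\eta_1$, $\min(\kappa t,m)\ge C_1$, and $\|W\|\le R$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:poinc} and \ref{l:strip},
$\omega(s)\|\varphi\|^2\le C\en\varphi^2$. Hence
$\|R_{\lambda\rho}(\lambda)g\|\le C\|g\|/\omega(s)$, and the contour
integral gives
\[
\|v(t)\|\le\frac C{t\,\omega(1/t)}\le\frac C{\min(\kappa t,m)} .
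\]
Outside the inclusions $0\le u\le Kv$, and the total mass is $|\Omega|$.
So, if $C_1$ is large, the inclusions contain a mass at least
$|\Omega|/2$ at time $t$.

For $0<r<1$ let $\phi(x)=(r\eps-\operatorname{dist}(x,\bigcup B_Q))_+$.
This function is admissible in the definition of $\BL\cdot$, and its
support has measure at most $C(r+\eta)^n$. Therefore
\[
\int_\Omega(u(t)-W)\phi\ge r\eps\Big(\frac{|\Omega|}2-CR\,(r+\eta)^{n/2}\Big).
\]
It suffices to choose $r=\eta_1$ small enough.
\end{proof}

\section{Conclusions}\label{s:concl}

The upscaled problem \eqref{e:up} describes the diffusion through an
array of inclusions up to an error of order $\eps$, for all sizes, all
diffusion magnitudes, and all times. For periodic arrays its limits are
listed in Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
 & $m_0=0$ & $0<m_0<\infty$ & $m_0=\infty$\\ \hline
$\kappa_0=0$ & PD & PD & PD\\ \hline
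$0<\kappa_0<\infty$ & PD & DM & DMD\\ \hline
$\kappa_0=\infty$ & PD & RD & AD\\ \hline
\end{tabular}
\medskip
\caption{The regimes of Theorem~\ref{t:five}.}\label{tab}
\end{table}

The table also explains the commutation properties found in \cite{AAC}.
Letting $\delta\to0$ first corresponds to the last column. In particular,
in case (DMD) the density $u_0=\beta_0V+\kappa_0\Theta\int_0^tV$ is the
total mass of \cite[Corollary~5.5]{AAC}. Letting $\eps\to0$ first, with
$\eta\to0$, corresponds to the first column. These two columns agree only
in the first row. The choice $\eta=1$ with $\delta<1$ fixed is an
instance of (RD). For small inclusions the middle column, where $\delta$
is of order $\eta^n$, is reached by neither iterated limit.

Two questions are not settled here. We do not know the optimal dependence
on $\D$ in Theorem~\ref{t:main} for strongly disordered media. Moreover,
the method does not cover coefficients which depend on time.

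\end{document}
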